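\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{\textbf{Optimal Ranks for Rank-Guaranteed Auctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
He, Li, and Zhong showed that if bidders avoid obviously dominated strategies, an ascending auction on a menu $\M$ of bundles earns the value of the best allocation priced at the $k$th-highest valuations, where $k=|\M|+1$. When all bundles of $M$ items are offered, this rank is $2^M$. Under the same assumption on bidders, we give a randomized ascending auction that attains rank $(1+o(1))M$ at every valuation profile, with probability tending to one. No mechanism can attain a rank below $M$. The auction also has a truthful proxy version. For guarantees that must hold with certainty, we determine the optimal rank of every menu to within one. It can be exponentially smaller than $|\M|+1$, but for the complete menu it is at least $2^M-1$, so some probability of failure is unavoidable at a linear rank.
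\end{abstract}

\section{Introduction}

A seller of spectrum licenses or advertising slots often does not know which combinations her buyers want. She would like to offer every bundle and let competition decide how the items are grouped. This paper asks how many competitors she needs.

\cite{HLZ} give a way to make the question precise. Price each bundle on a menu $\M$ at the $k$th-highest valuation for it, and let $R^k_\M$ be the largest total price of a collection of disjoint bundles. An auction attains \emph{rank} $k$ if its revenue is at least $R^k_\M$, up to a loss that vanishes with the bid increment. Their main theorem states that the Combinatorial Ascending Auction (CASA) attains rank $|\M|+1$ whenever bidders avoid obviously dominated strategies. For the complete menu on $M$ items, the theorem therefore needs at least $2^M$ bidders. Their remedy is to shrink the menu, which requires knowledge of preferences.

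We show that a linear rank is attainable without shrinking the menu. Our format, the Sampled Ascending Auction (SASA), rests on two rules:
\begin{enumerate}
\item Each bidder privately raises her own bundle prices, one step at a time, until a bid is accepted or she quits.
\item A secret random sample of the bidders has all its bids rejected. These bids determine what is accepted from the other bidders.
\end{enumerate}
A bidder may bluff, and she may bid on her favorite bundle last. But she cannot tell whether she is in the sample, so quitting while a profitable bid remains is obviously dominated. This is the only fact about her behavior that we need.

Let $\nu\le M$ be the largest number of disjoint bundles in $\M$. Our first results hold at every valuation profile and for all strategies that are not obviously dominated. Probabilities refer only to the auctioneer's own randomization.
\begin{itemize}
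\item \textbf{A linear rank.} With probability at least $1-\eta$, SASA attains rank $6\nu+8\lceil\log_2(2|\M|/\eta)\rceil$ (Theorem~\ref{thm:sasa}). For the complete menu on $20$ items and $\eta=0.001$, this is $368$, against $1{,}048{,}576$ for CASA.
\item \textbf{The optimal leading constant.} A refinement attains rank $\nu+o(M)$ with probability $1-o(1)$ (Theorem~\ref{thm:sharp}). No mechanism attains a rank below $\nu$. For the complete menu, the optimal rank is thus $(1+o(1))M$.
\item \textbf{Truthful proxies.} In both auctions, straightforward bidding is a dominant strategy and never leads to a loss (Proposition~\ref{prop:proxy}).
\end{itemize}
One might hope for rank $\nu+1$ with certainty. This is impossible in general. Guarantees that hold with certainty are governed by another parameter of the menu, its \emph{essential size} $\kappa$, which lies between $\nu$ and $|\M|$.
\begin{itemize}
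\item \textbf{A deterministic improvement.} A pruned version of CASA always attains rank $\kappa+1$ (Theorem~\ref{thm:pruned}).
\item \textbf{A lower bound for all mechanisms.} With enough bidders, no finite mechanism with voluntary participation attains a rank below $\max\{\kappa,\nu+1\}$ with certainty (Theorem~\ref{thm:lower}).
\end{itemize}

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Menu}&\textbf{CASA}&\textbf{Optimal, with certainty}&\textbf{High probability}\\
\hline\hline
Arbitrary&$|\M|+1$&$\kappa$ or $\kappa+1$&$O(\nu+\log(|\M|/\eta))$\\
\hline
Complete&$2^M$&$2^M-1$ or $2^M$&$(1+o(1))M$\\
\hline
$d$ regional hubs&$d\,2^{M/d-1}+1$&$d+1$&at most $d+1$\\
\hline
\end{tabular}
\caption{Attainable ranks}
\label{tab:ranks}
\end{table}

Table~\ref{tab:ranks} summarizes the comparison. After a review of related work, Section~\ref{sec:sasa} analyzes SASA, Section~\ref{sec:sharp} obtains the optimal leading constant, and Section~\ref{sec:sure} treats guarantees that hold with certainty.

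\subsection{Related literature}

\paragraph{Rank guarantees and ascending auctions} The benchmark and the behavioral assumption are those of \cite{HLZ}, the closest earlier work. Our proof of Theorem~\ref{thm:pruned} adapts their pivotal-bundle argument. Personal bundle prices and straightforward proxy bidding appear in \cite{AM}. Our redundant bids are close to the ``dead'' bids of \cite{AG}, which cannot win whatever bids arrive later.

\paragraph{Random sampling} Learning prices from one group of bidders and offering them to another is a standard technique; see \cite{GHKSW}, \cite{BBHM}, and \cite{DNS}. The logarithmic dependence on the number of candidate offers is familiar from \cite{BBHM}. \cite{RS} use sampling to build obviously strategy-proof auctions. In the usual design, sampled bidders have nothing at stake and are taken to report truthfully. Our guarantee must survive \emph{every} strategy that is not obviously dominated, and the private bidding procedure is what achieves this.

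The refinement in Section~\ref{sec:sharp} borrows the idea that differential privacy prevents overfitting \citep{Dwork}. The last step of Lemma~\ref{lem:stable} is a one-sided form of the posterior argument of \cite{Jung} and \cite{SNJ}.

\paragraph{Weak assumptions on rationality} Obvious dominance is due to \cite{Li}, and implementation in strategies that are not obviously dominated is studied by \cite{LD}. \cite{BLP} obtain welfare guarantees for combinatorial auctions under all undominated strategies. \cite{Ron} proves welfare impossibilities for obviously strategy-proof auctions. Our lower bound concerns revenue, and it does not require the mechanism to have dominant strategies.

\section{SASA and a linear rank}\label{sec:sasa}

\subsection{The auction environment}

An auctioneer has a set $S$ of $M$ items and faces $N$ bidders. Bidder $n$ values the bundle $b\subseteq S$ at $v^n_b\in[0,\bar v]$, with $v^n_\emptyset=0$. Her payoff is her value minus her payment. A \emph{menu} $\M$ is a nonempty family of nonempty bundles, and the \emph{complete menu} contains all of them. Let $\B(\M)$ be the set of \emph{feasible allocations}, that is, subfamilies of $\M$ with pairwise disjoint members. For $\bm p\in\R_+^\M$, put
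\[
W(\bm p)=\max_{X\in\B(\M)}\sum_{b\in X}p_b,
\qquad
\nu=\max_{X\in\B(\M)}|X|.
\]
Let $v^{(k)}_b$ be the $k$th-highest valuation for $b$. The rank-$k$ benchmark is
\[
R^k_\M(\bm v)=W\big((v^{(k)}_b)_{b\in\M}\big).
\]

A \emph{mechanism} is a finite extensive game form with perfect recall whose terminal nodes specify disjoint bundles and payments. Chance moves once, at the start, and draws $\omega$ from a finite set with full support. The information sets describe what bidders learn about $\omega$. We write $\Rev$ for the sum of the payments.

A \emph{contingency} for bidder $n$ is a pair $e=(\bm s_{-n},\omega)$, where $\bm s_{-n}$ lists the pure strategies of the others. Given her valuation, $u(s,e)$ denotes her payoff from strategy $s$. The strategy is \emph{safe} if $u(s,e)\ge0$ for all $e$. A mechanism is \emph{voluntary} if every bidder has a safe strategy for every valuation.

A strategy \emph{allows} one of her information sets $I$ if it makes all her moves that lead to $I$. The set $E(I)$ of contingencies under which play reaches $I$ is the same for all such strategies. A \emph{point of departure} of two strategies is an information set that both allow and at which they differ.

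\begin{defi}\label{def:nod}
Write $s\preceq s'$ if, at every point of departure $I$,
\[
\max_{e\in E(I)}u(s,e)\le\min_{e\in E(I)}u(s',e).
\]
The strategy $s$ is \emph{obviously dominated} by $s'$ if $s\preceq s'$, there is a point of departure, and at every such point $\min_{e\in E(I)}u(s,e)<\max_{e\in E(I)}u(s',e)$. A strategy that is not obviously dominated is called \emph{NOD}.
\end{defi}

This is Definition~1 of \cite{HLZ}. As in \cite{Li}, best and worst cases also range over chance, so bidders never have to compute an expectation.

All our auctions use a price grid $P=\{\epsilon,2\epsilon,\dots,\bar p\}$ with $\bar p\ge\bar v$. Ties between allocations are broken by a fixed order.

\subsection{The Sampled Ascending Auction}\label{sec:format}

Each bidder has a personal price for each bundle in $\M$, initially zero. When she is \emph{called}, she either quits for good or raises one personal price by $\epsilon$, within the grid. Raising her price for $b$ to $p$ constitutes the bid $(b,p)$. If the bid is accepted, she receives $b$, pays $p$, and leaves. If it is rejected, it is void. A bidder observes only her own bids and whether they are accepted.

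SASA has an integer parameter $j$, with $1\le j<N$, and four stages.
\begin{enumerate}[(1)]
\item \textbf{Assignment.} Each bidder is secretly placed in the \emph{sample} or the \emph{market} by an independent fair coin.
\item \textbf{Sampling.} Each sampled bidder is called until she quits. All her bids are rejected.
\item \textbf{Pricing.} Let $\pi_b$ be the $j$th-highest final personal price for $b$ in the sample, or zero if the sample has fewer than $j$ members. The auctioneer selects $X\in\B(\M)$ to maximize $\sum_{b\in X}\pi_b$. Her undisclosed \emph{targets} are the pairs $(b,\pi_b)$ with $b\in X$ and $\pi_b>0$.
\item \textbf{Selling.} The market bidders are visited in order of their indices. Each is called until she quits or bids a target that is still unsold. Such a bid is accepted, and all other bids are rejected.
\end{enumerate}

\subsection{The rank-guarantee of SASA}

Since a bidder learns nothing from a rejection except that she is called again, her strategy affects play only through a \emph{list}: the sequence of bids that she would make if all were rejected. Let her \emph{limit} $\hat v^n_b$ be the highest price for $b$ on her list, or zero if there is none. The list contains $(b,p)$ for every $p\in P$ with $p\le\hat v^n_b$.

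The limits are fixed by the strategies and do not depend on $\omega$. They may exceed the valuations, but they cannot fall far below them.

\begin{lem}\label{lem:limit}
If bidder $n$ plays an NOD strategy, then $\hat v^n_b\ge v^n_b-\epsilon$ for every $b\in\M$.
\end{lem}

\begin{proof}
Suppose that $p=\hat v^n_b+\epsilon<v^n_b$, and append $(b,p)$ to her list. The only point of departure is the one at which she would have quit. There the old strategy yields zero, while the new one yields zero or $v^n_b-p>0$.

The positive payoff occurs in some contingency. Let $n$ be the only market bidder, and let every other bidder raise the price of $b$ to $p$ and then quit. Then $(b,p)$ is the only target. All earlier bids of $n$ are rejected and her last bid is accepted. Hence the old strategy is obviously dominated.
\end{proof}

The next lemma shows that the order of a list does not matter when each target has enough potential buyers.

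\begin{lem}\label{lem:clear}
Suppose that a market has at most $m$ targets, and that for each target $(b,p)$ it contains at least $m$ bidders with $\hat v^n_b\ge p$. Then every target is sold.
\end{lem}

\begin{proof}
Suppose that $(b,p)$ stays unsold. Every market bidder who has it on her list must then have bought another target before reaching it. There are at least $m$ such bidders and at most $m-1$ other targets, a contradiction.
\end{proof}

\begin{thm}\label{thm:sasa}
Let $0<\eta<1$, $\ell=\lceil\log_2(2|\M|/\eta)\rceil$, and $k=6\nu+8\ell\le N$. In SASA with $j=2\nu+2\ell$, for every valuation profile $\bm v$ and every profile of NOD strategies,
\[
\Pr\big[\Rev\ge R^k_\M(\bm v)-\nu\epsilon\big]\ge1-\eta.
\]
\end{thm}

\begin{proof}
For each bundle, order all bidders by decreasing limit, breaking ties by index. These orders do not depend on the coins. If $H$ counts the heads in $t$ fair tosses, Markov's inequality applied to $3^{-H}$ gives
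\[
\Pr[H\le a]\le3^a(2/3)^t.
\]
Fix $b\in\M$. The probability that the top $j+\nu-1$ bidders for $b$ include fewer than $\nu$ market bidders is at most
\[
3^{\nu-1}(2/3)^{j+\nu-1}=2^{\nu-1}(4/9)^{\nu+\ell}\le2^{-\ell}.
\]
The probability that the top $k=3j+2\ell$ bidders include fewer than $j$ sampled bidders is at most
\[
3^j(2/3)^{3j+2\ell}=(8/9)^j(4/9)^\ell\le2^{-\ell}.
\]
With probability at least $1-2|\M|2^{-\ell}\ge1-\eta$, neither event occurs for any bundle. Suppose that this is the case.

Fewer than $j$ of the top $j+\nu-1$ bidders for $b$ are sampled, so all of these top bidders have limits of at least $\pi_b$. At least $\nu$ of them are in the market. By Lemma~\ref{lem:clear}, all targets are sold and $\Rev=W(\bm\pi)$.

At least $j$ of the top $k$ bidders for $b$ are sampled, so Lemma~\ref{lem:limit} gives $\pi_b\ge\hat v^{(k)}_b\ge v^{(k)}_b-\epsilon$. Therefore $W(\bm\pi)\ge R^k_\M(\bm v)-\nu\epsilon$.
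\end{proof}

Neither $k$ nor $\eta$ depends on $\epsilon$ or on $N$. The loss $\nu\epsilon$ vanishes as the grid becomes fine, just as it does for CASA.

\subsection{Discussions}

\paragraph{Proxy bidding:} \cite{HLZ} leave open whether CASA has a truthful proxy version. SASA has one. The \emph{straightforward list} consists of all bids $(b,p)\in\M\times P$ with $p<v^n_b$, in decreasing order of the surplus $v^n_b-p$. It is a legal list, because the bids on each bundle appear in increasing order of price.

\begin{prop}\label{prop:proxy}
The straightforward list is safe and maximizes the bidder's payoff in every contingency.
\end{prop}

\begin{proof}
Fix a contingency. The set of bids that would be accepted from bidder $n$ does not depend on her list. It is empty if she is sampled, and otherwise it consists of the targets that are unsold when she is visited. She obtains the first member of this set on her list. The straightforward list yields a member with the largest surplus if that surplus is positive, and nothing otherwise.
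\end{proof}

Straightforward lists satisfy the conclusion of Lemma~\ref{lem:limit}. A proxy that turns reported valuations into such lists is therefore truthful and individually rational for every $\omega$, and it has the guarantee of Theorem~\ref{thm:sasa}.

\paragraph{Secrecy:} CASA can be run in public, but SASA cannot. A bidder who knew that she was sampled would have no reason to bid. If the lists are instead submitted in advance, the proof of Lemma~\ref{lem:limit} shows that the guarantee holds for all lists that are not weakly dominated.

\section{The asymptotically optimal rank}\label{sec:sharp}

We begin with a simple limit on what any mechanism can do. To exhibit NOD strategies in an arbitrary mechanism, we use the following fact.

\begin{lem}\label{lem:improve}
Fix a mechanism, a bidder, and her valuation. If $s\preceq s'$, then $u(s,e)\le u(s',e)$ for every $e$. Moreover, for every $s$ there is an NOD strategy $s^*$ with $s\preceq s^*$.
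\end{lem}

\begin{proof}
See Appendix~\ref{app:improve}.
\end{proof}

In a voluntary mechanism, every bidder thus has a strategy that is both safe and NOD.

\begin{prop}\label{prop:ceiling}
Let $k\le\min\{\nu,N\}$. Every voluntary mechanism has a valuation profile with $R^k_\M(\bm v)=\nu\bar v$ and a profile of NOD strategies under which $\Rev\le\frac k\nu R^k_\M(\bm v)$ for every $\omega$.
\end{prop}

\begin{proof}
Let $k$ bidders value every nonempty bundle at $\bar v$, and let the others value everything at zero. Under safe NOD strategies, the payments total at most $k\bar v$.
\end{proof}

To approach this bound, the auctioneer must sample only a vanishing fraction of the bidders. A small sample estimates the demand for all \emph{small} bundles accurately, because there are relatively few of them. Among the large bundles, however, some may look attractive only because all their buyers happen to be sampled. We avoid selecting these by adding noise. Since an allocation contains few large bundles, it is enough that a tiny fraction of their buyers remain available.

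For large $M$ and an integer $m$ with $1\le m\le\nu$, set
\begin{gather*}
D=\left\lceil\frac{24M\ln\ln M}{\ln M}\right\rceil,\qquad k=m+5D,\qquad q=\frac Dk,\\
j=\left\lceil D-\frac{D^2}{2k}\right\rceil,\qquad r=\lceil(\ln M)^5\rceil,\qquad\lambda=\sqrt M.
\end{gather*}
A bundle is \emph{small} if it has at most $M/r$ items, and \emph{large} otherwise. For a set $Q$ of bidders and an integer $i$, let $\pi_b(i,Q)$ be the $i$th-highest limit for $b$ in $Q$. By convention, it is zero if $i>|Q|$ and $\bar p$ if $i\le0$.

The \emph{two-market SASA} uses the bidding procedure of Section~\ref{sec:format}, with the following stages.
\begin{enumerate}[(1)]
\item \textbf{Assignment.} Each bidder is secretly and independently placed in one of two samples $Q_0,Q_1$ or one of two markets $K_0,K_1$. The probability is $q$ for each of $Q_0,Q_1,K_1$, and $1-3q$ for $K_0$. Each feasible allocation $Y$ consisting of large bundles receives an independent secret \emph{bonus} $g_Y\in\{0,1,\dots\}$, with $\Pr[g_Y\ge i]=\lambda^{-i}$.
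\item \textbf{Sampling.} The bidders in $Q_0\cup Q_1$ are called until they quit, and all their bids are rejected.
\item \textbf{Pricing.} Consider a feasible allocation $X$ with $|X|\le m$, and let $Y$ be its set of large bundles. Price each small $b\in X$ at $\pi_b(j,Q_0)$ and each $b\in Y$ at $\pi_b(j-g_Y,Q_1)$. The auctioneer selects the $X$ with the largest total price.
\item \textbf{Selling.} The small bundles of $X$ with positive prices are the targets in $K_0$. The large bundles with positive prices are the targets in $K_1$. Each market is run as before.
\end{enumerate}
Only $\min\{g_Y,j\}$ matters, so this is a finite mechanism. Proposition~\ref{prop:proxy} applies to it with the same proof.

\begin{thm}\label{thm:sharp}
There is an absolute constant $M_0$ such that the following holds for all $M\ge M_0$, every menu, every $1\le m\le\nu$, and every $N\ge k=m+5D$. In the two-market SASA, for every valuation profile and every profile of NOD strategies,
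\[
\Pr\Big[\Rev\ge\frac m\nu R^k_\M(\bm v)-m\epsilon\Big]\ge1-\exp(-M^{1/3}).
\]
\end{thm}

\begin{proof}
See Appendix~\ref{app:sharp}. The main step is Lemma~\ref{lem:stable} below.
\end{proof}

For the complete menu, $m=M$ gives the entire benchmark at rank
\[
M+O\Big(\frac{M\log\log M}{\log M}\Big),
\]
whereas Proposition~\ref{prop:ceiling} excludes every rank below $M$. The two results also settle the smaller ranks. Uniformly over $k\le M$, the best fraction of $R^k_\M$ that can be guaranteed with high probability is $k/M-o(1)$. In particular, a fraction $1-o(1)$ is attainable at rank exactly $M$.

The role of the bonuses is to ensure that the selection reveals little about who was sampled.

\begin{lem}\label{lem:stable}
Fix the lists, condition on $Q_0$ and $K_0$, and let $Z$ be the set of the remaining bidders. Fix $C\subseteq Z$ and an allocation $X$ that is selected with positive probability. Conditional on the selection of $X$, the number $|C\cap K_1|$ stochastically dominates a binomial variable with $|C|$ trials and success probability $1/(1+\lambda)$.
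\end{lem}

\begin{proof}
Before we condition on the selection, $Q_1$ is a uniformly random subset of $Z$, independent of the bonuses. Let $f(Q)$ be the probability that $X$ is selected when $Q_1=Q$. For $n\in Q$, every bundle $b$, and every integer $i$,
\begin{equation}\label{eq:interlace}
\pi_b(i,Q\setminus\{n\})\le\pi_b(i,Q)\le\pi_b(i-1,Q\setminus\{n\}).
\end{equation}

Let $Y$ be the set of large bundles in $X$, and take bonuses under which $X$ is selected at $Q$. Remove $n$ from $Q$ and increase $g_Y$ by one. By \eqref{eq:interlace}, the total prices of all allocations with large part $Y$ change by the same nonnegative amount, and no other total increases. Hence $X$ is still selected. This change of the bonuses is injective and divides their probability by $\lambda$, so
\[
f(Q\setminus\{n\})\ge f(Q)/\lambda.
\]

Conditional on the selection of $X$, the probability of $Q_1=Q$ is proportional to $f(Q)$. Given also the assignments of all other bidders, $n$ therefore lies in $K_1$ with probability at least $1/(1+\lambda)$. By averaging, the same holds given the assignments of any subset of the others. Revealing the members of $C$ one at a time proves the lemma.
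\end{proof}

\section{Guarantees that hold with certainty}\label{sec:sure}

The rank of CASA is $|\M|+1$ because as many as $|\M|$ bidders can hold leading bids, and these bidders need not compete further. Some leading bids can be dropped without ever costing the auctioneer revenue. Releasing them forces their holders to bid again or quit.

For vectors in $\R_+^\M$, let $\vee$ denote the coordinatewise maximum. Let $\bm h^{-c}$ be $\bm h$ with coordinate $c$ set to zero. Write $\bm h\sim\bm h'$ if
\[
W(\bm h\vee\bm z)=W(\bm h'\vee\bm z)\qquad\text{for all }\bm z\in\R_+^\M.
\]
This is an equivalence relation, and $\bm h\sim\bm h'$ implies $\bm h\vee\bm y\sim\bm h'\vee\bm y$ for every $\bm y$.

\begin{defi}
A bundle $c$ with $h_c>0$ is \emph{redundant} in $\bm h$ if $\bm h\sim\bm h^{-c}$. The \emph{essential size} $\kappa$ of the menu is the largest number of positive coordinates in a vector that has no redundant bundle.
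\end{defi}

Clearly $\kappa\le|\M|$. The indicator vector of a feasible allocation has no redundant bundle, so $\kappa\ge\nu$.

\subsection{Pruned CASA}

The auction is deterministic, and all moves are public. It keeps a vector $\bm p$ of leading prices and a vector $\bm h$ of standing bids. Both start at zero, and all bidders start active.
\begin{enumerate}[(1)]
\item \textbf{Bidding.} While more than $\kappa$ bidders are active, call the first active bidder who holds no standing bid. She either quits for good or bids $(b,x)$ with $x\in P$ and $x>p_b$. Her bid replaces any standing bid on $b$, and both $p_b$ and $h_b$ become $x$.
\item \textbf{Pruning.} After each bid, release the standing bids on redundant bundles of $\bm h$, one at a time, until no bundle is redundant. Releasing the bid on $c$ sets $h_c=0$ and leaves $p_c$ unchanged.
\item \textbf{Allocation.} When only $\kappa$ bidders remain active, accept a feasible collection of standing bids with the largest total price.
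\end{enumerate}
After pruning, at most $\kappa$ bids stand, so there is always someone to call. Each call removes a bidder or raises a price, so the auction ends. Both bidding and pruning preserve the relation $\bm h\sim\bm p$.

\begin{thm}\label{thm:pruned}
Let $N\ge\kappa+1$. In pruned CASA, for every valuation profile and every profile of NOD strategies,
\[
\Rev\ge R^{\kappa+1}_\M(\bm v)-\nu\epsilon.
\]
\end{thm}

\begin{proof}
Let $\bm p^T$ be the final leading prices. Since $\bm h\sim\bm p$ throughout, $\Rev=W(\bm p^T)$. Let $y_b$ be the largest grid price strictly below $v^{(\kappa+1)}_b$, or zero if there is none. As $y_b\ge v^{(\kappa+1)}_b-\epsilon$, it suffices to show that $W(\bm p^T\vee\bm y)=W(\bm p^T)$.

Suppose otherwise. Raise the coordinates of $\bm p^T$ to those of $\bm p^T\vee\bm y$ one at a time, and stop when $W$ first increases. This gives a vector $\bm z\ge\bm p^T$ and a bundle $b$ with
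\[
z_b=y_b>p^T_b\qquad\text{and}\qquad W(\bm z)>W(\bm z^{-b}).
\]
At least $\kappa+1$ bidders value $b$ above $z_b$, so one of them, say $n$, has quit. Change her strategy at that node: she bids $(b,z_b)$, and she quits if called again. Her payoff is then zero or $v^n_b-z_b>0$.

We show that the positive payoff can occur. Let every other bidder, when called afterwards, bid $(c,z_c)$ for some $c$ with $p_c<z_c$, and quit if there is no such $c$. Whenever $\bm h\le\bm z$ and $h_b=z_b$,
\[
W(\bm h\vee\bm z^{-b})=W(\bm z)>W(\bm z^{-b})=W(\bm h^{-b}\vee\bm z^{-b}).
\]
So the bid of $n$ is never released, and it is never outbid. Nobody quits until $\bm p=\bm z$, so the auction lasts until then. At the end, $W(\bm h)=W(\bm z)>W(\bm h^{-b})$, and her bid is accepted. Her original strategy was therefore obviously dominated, a contradiction.
\end{proof}

\subsection{A lower bound for all mechanisms}

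We now show that no mechanism improves on this rank by more than one. The result allows arbitrary messages, secret randomization, subsidies, and sales of bundles outside the menu.

The idea is to give each bundle in a vector without redundancy its own group of buyers. At some moment, one group loses all hope of winning. Until then, a hopeful member of each other group can conceal high values for further bundles, unless the mechanism guarantees her a positive payoff. The concealed values may be exactly those that make the abandoned group indispensable. The auctioneer loses revenue in either case.

\begin{thm}\label{thm:lower}
Let $1\le k\le\max\{\kappa-1,\nu\}$ and $N\ge k(k+1)$. There is $\delta>0$, depending only on $\M$, $k$, and $\bar v$, with the following property. Every voluntary mechanism has a profile $\bm v$ of monotone valuations and a profile of NOD strategies under which $\Rev\le R^k_\M(\bm v)$ for every $\omega$, and
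\[
\Pr\big[\Rev\le R^k_\M(\bm v)-\delta\big]\ge\frac1{2(k+1)^{k+1}}.
\]
\end{thm}

\begin{proof}
We construct a short list of test profiles and show that every $\omega$ loses $\delta$ on at least one of them.

\emph{Step 1: Valuations.} We distinguish two cases.
\begin{enumerate}[(I)]
\item If $k\le\kappa-1$, take a vector $\bm h^*$ with $\kappa$ positive coordinates and no redundant bundle. Obtain $\bm h$ by keeping a set $H$ of $k+1$ of these coordinates and setting the rest to zero. For each $c\in H$ there is $\bm z^c$ with
\[
W(\bm h\vee\bm z^c)>W(\bm h^{-c}\vee\bm z^c).
\]
Indeed, take a vector witnessing that $c$ is not redundant in $\bm h^*$, and form its maximum with $(\bm h^*)^{-c}$.
\item Otherwise $k\le\nu$. Let $H$ be a feasible allocation with $k$ bundles, and let $\bm h$ be its indicator vector.
\end{enumerate}
Rescale these vectors by a common factor so that all entries are at most $\bar v/2$. For $0<\delta\le\min_{c\in H}h_c$, put $\bm w^0=\bm h+\delta\bm1_H$. In case (I), also put $\bm w^c=\bm z^c\vee(\bm w^0)^{-c}$. By continuity, we can choose $\delta$ so small that
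\begin{equation}\label{eq:gap}
W(\bm h\vee\bm w^c)\ge W(\bm w^c)+\delta\qquad\text{for all }c\in H.
\end{equation}

Identify a vector $\bm y\in[0,\bar v]^\M$ with the monotone valuation that gives a set $T$ the value $\max\{y_b:b\in\M,\ b\subseteq T\}$, or zero if there is no such $b$. Form disjoint groups $G_c$, $c\in H$, of $k$ bidders each. The \emph{base valuation} of a member of $G_c$ has entry $h_c$ at $c$ and zero elsewhere. Any remaining bidders have base valuation zero. For each bidder $n$, fix a strategy $\sigma_n$ that is safe and NOD for her base valuation.

\emph{Step 2: Tests.} A \emph{test} is a pair $(A,\bm w)$ of one of three kinds:
\begin{itemize}
\item the base test $(\emptyset,\bm0)$;
\item $(A,\bm w^0)$, where $A$ consists of $k$ bidders from distinct groups;
\item in case (I), $(A,\bm w^c)$, where $A$ has one bidder from each group other than $G_c$.
\end{itemize}
There are at most $1+2(k+1)k^k\le2(k+1)^{k+1}$ tests. In a test, each $n\in A$ has valuation $\bm w$. She plays an NOD strategy $\sigma_n^{\bm w}$ with $\sigma_n\preceq\sigma_n^{\bm w}$, both relative to this valuation, as provided by Lemma~\ref{lem:improve}. Every other bidder keeps her base valuation and plays $\sigma_n$.

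The valuation of a member of $A$ is at least her base valuation. Hence $\sigma_n$ remains safe for her, and so is $\sigma_n^{\bm w}$. All payoffs in a test are therefore nonnegative.

Every bidder's vector is at most $\bm h\vee\bm w$, so the total value of any assignment of the items is at most $W(\bm h\vee\bm w)$. For each $b\in\M$, at least $k$ bidders value $b$ at $\max\{h_b,w_b\}$ or more. Thus
\begin{equation}\label{eq:account}
\Rev+\text{total payoff}=\text{total value}\le W(\bm h\vee\bm w)\le R^k_\M(\bm v).
\end{equation}
Say that the test \emph{fails} at $\omega$ if $\Rev\le R^k_\M(\bm v)-\delta$. It remains to show that at every $\omega$ some test fails, for then one test fails with the required probability.

\emph{Step 3: Hopeful bidders.} Fix $\omega$ and consider the \emph{base play}, generated by $\omega$ and the strategies $\sigma_n$. Call $n\in G_b$ \emph{hopeful} at a node $x$ of this play if she receives a superset of $b$ at some terminal node that equals or follows $x$ and is consistent with $\sigma_n$. A bidder who is hopeful at a node is hopeful at all earlier nodes. We claim:
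\begin{quote}
If all members of $A$ are hopeful at all nodes strictly before $x$, then the test $(A,\bm w)$ either fails at $\omega$ or passes through $x$.
\end{quote}
Suppose that the test leaves the base play before $x$. The first different move is made by some $n\in A\cap G_b$, at a point of departure $I$ of $\sigma_n$ and $\sigma_n^{\bm w}$. As she is hopeful there, $\sigma_n$ wins her a superset of $b$ in some contingency in $E(I)$. She then pays at most $h_b$, because $\sigma_n$ is safe for her base valuation. Since $w_b\ge h_b+\delta$, this outcome is worth at least $\delta$ under $\bm w$. The relation $\sigma_n\preceq\sigma_n^{\bm w}$ now gives her at least $\delta$ in \emph{every} contingency in $E(I)$, including that of the test. By \eqref{eq:account}, the test fails. This proves the claim.

\emph{Step 4: A failing test.} Suppose first that every group has a hopeful member at the terminal node $x$ of the base play. Let $A$ consist of $k$ such bidders from distinct groups. The test $(A,\bm w^0)$ fails or reaches $x$. If it reaches $x$, each member of $A$ has a payoff of at least $\delta$, so it fails by \eqref{eq:account}.

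Otherwise, let $x$ be the first node of the base play at which some group $G_c$ has no hopeful member. In case (II), the total value in the base play is at most $W(\bm h^{-c})=W(\bm h)-h_c$, and the base test fails.

In case (I), choose from each group other than $G_c$ a bidder who is hopeful at the node preceding $x$. If $x$ is the root, choose any member. Let $A$ be the set of these bidders. The test $(A,\bm w^c)$ fails or passes through $x$. If it passes through $x$, the members of $G_c$ obtain no value, because they still play their base strategies. All other bidders have vectors at most $\bm w^c$. The total value is then at most $W(\bm w^c)$, and the test fails by \eqref{eq:gap} and \eqref{eq:account}.
\end{proof}

\subsection{Discussions}

Let $k^*$ be the least $k$ such that, for every $N\ge k$ and every $\gamma>0$, some voluntary mechanism earns at least $R^k_\M(\bm v)-\gamma$ for all valuations, all NOD strategies, and all $\omega$. Theorems~\ref{thm:pruned} and~\ref{thm:lower} give
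\[
\max\{\kappa,\nu+1\}\le k^*\le\kappa+1.
\]
The same bounds hold if the requirement is placed on expected revenue, since the revenue in Theorem~\ref{thm:lower} never exceeds the benchmark.

\paragraph{Regional hubs:} Divide the items into $d$ regions of equal size, each with a distinguished hub. Let $\M$ consist of the bundles that lie in one region and contain its hub, so that $|\M|=d\,2^{M/d-1}$. Here $W$ adds up the highest price in each region. Of two positive bids in one region, the weakly lower one is redundant. Hence $\kappa=\nu=d$, and $k^*=d+1$ exactly, however large the regions are.

\paragraph{The complete menu:} Take $h_b=|b|^2$. For $c\ne S$, let $\bm z$ put a sufficiently large price $L$ on $S\setminus c$ and zero elsewhere. Strict superadditivity of $\bm h$ gives
\[
W(\bm h\vee\bm z)=L+|c|^2>W(\bm h^{-c}\vee\bm z).
\]
Also $W(\bm h)>W(\bm h^{-S})$. No bundle is redundant, so $\kappa=2^M-1$ and $k^*\in\{2^M-1,2^M\}$. On this menu CASA is within one of the best rank attainable with certainty, and the failure probabilities in Theorems~\ref{thm:sasa} and~\ref{thm:sharp} cannot be removed.

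\paragraph{The cost of reliability:} Suppose that a rank $k<\kappa$ is attainable for all $N$ with failure probability $\eta$. Theorem~\ref{thm:lower} forces $2(k+1)^{k+1}\ge1/\eta$, so $k=\Omega(\log(1/\eta)/\log\log(1/\eta))$. In this range, the dependence on $\eta$ in Theorem~\ref{thm:sasa} is optimal up to a factor of order $\log\log(1/\eta)$.

\section{Concluding remarks}

A seller who offers every bundle needs a rank of about $2^M$ if she insists on certainty, and about $M$ if she accepts a vanishing risk. Several questions remain.
\begin{itemize}
\item \emph{Lower-order terms:} We have not determined the optimal size of the $o(M)$ term in Theorem~\ref{thm:sharp}, or whether $k^*$ equals $\kappa$ or $\kappa+1$ when $\kappa>\nu$. Theorem~\ref{thm:sharp} is an asymptotic statement. For realistic $M$, the explicit bound of Theorem~\ref{thm:sasa} is the relevant one.
\item \emph{Very thin markets:} Theorem~\ref{thm:lower} uses $k(k+1)$ bidders. It does not exclude better guarantees with certainty when $N$ is close to $k$.
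\item \emph{Communication:} Our auctions reduce the amount of competition required, but not the amount of bidding. On the complete menu, a list can be exponentially long, and the auctioneer must still solve a winner determination problem.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[Adomavicius and Gupta(2005)]{AG}
Adomavicius, G. and Gupta, A. (2005). Toward comprehensive real-time bidder support in iterative combinatorial auctions. \emph{Information Systems Research}, 16(2):169--185.

\bibitem[Ausubel and Milgrom(2002)]{AM}
Ausubel, L.~M. and Milgrom, P.~R. (2002). Ascending auctions with package bidding. \emph{Frontiers of Theoretical Economics}, 1(1).

\bibitem[Babaioff et~al.(2009)]{BLP}
Babaioff, M., Lavi, R., and Pavlov, E. (2009). Single-value combinatorial auctions and algorithmic implementation in undominated strategies. \emph{Journal of the ACM}, 56(1).

\bibitem[Balcan et~al.(2008)]{BBHM}
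Balcan, M.-F., Blum, A., Hartline, J.~D., and Mansour, Y. (2008). Reducing mechanism design to algorithm design via machine learning. \emph{Journal of Computer and System Sciences}, 74(8):1245--1270.

\bibitem[Dobzinski et~al.(2012)]{DNS}
Dobzinski, S., Nisan, N., and Schapira, M. (2012). Truthful randomized mechanisms for combinatorial auctions. \emph{Journal of Computer and System Sciences}, 78(1):15--25.

\bibitem[Dwork et~al.(2014)]{Dwork}
Dwork, C., Feldman, V., Hardt, M., Pitassi, T., Reingold, O., and Roth, A. (2014). Preserving statistical validity in adaptive data analysis. arXiv:1411.2664.

\bibitem[Goldberg et~al.(2006)]{GHKSW}
Goldberg, A.~V., Hartline, J.~D., Karlin, A.~R., Saks, M., and Wright, A. (2006). Competitive auctions. \emph{Games and Economic Behavior}, 55(2):242--269.

\bibitem[He et~al.(2024)]{HLZ}
He, W., Li, J., and Zhong, W. (2024). Rank-guaranteed auctions. arXiv:2408.12001.

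\bibitem[Jung et~al.(2019)]{Jung}
Jung, C., Ligett, K., Neel, S., Roth, A., Sharifi-Malvajerdi, S., and Shenfeld, M. (2019). A new analysis of differential privacy's generalization guarantees. arXiv:1909.03577.

\bibitem[Li and Dworczak(2021)]{LD}
Li, J. and Dworczak, P. (2021). Are simple mechanisms optimal when agents are unsophisticated? In \emph{Proceedings of the 22nd ACM Conference on Economics and Computation}, pages 685--686.

\bibitem[Li(2017)]{Li}
Li, S. (2017). Obviously strategy-proof mechanisms. \emph{American Economic Review}, 107(11):3257--3287.

\bibitem[Ron(2023)]{Ron}
Ron, S. (2023). Impossibilities for obviously strategy-proof mechanisms. arXiv:2311.02589.

\bibitem[Ron and Schoepflin(2025)]{RS}
Ron, S. and Schoepflin, D. (2025). On the power of randomization for obviously strategy-proof mechanisms. arXiv:2502.11148.

\bibitem[Steinke et~al.(2023)]{SNJ}
Steinke, T., Nasr, M., and Jagielski, M. (2023). Privacy auditing with one (1) training run. arXiv:2305.08846.

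\end{thebibliography}

\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:improve}}\label{app:improve}

\begin{proof}
Let $s\preceq s'$. In any contingency, the two plays either coincide or first differ at a point of departure. In both cases $u(s,e)\le u(s',e)$. This proves the first assertion.

Next we show that $\preceq$ is transitive. Write $U(s,I)=\{u(s,e):e\in E(I)\}$. Suppose that $s\preceq s'\preceq s''$, and let $I$ be a point of departure of $s$ and $s''$.

If $s'$ allows $I$, then it differs there from at least one of the other two strategies. If it differs from $s$, the first assertion gives
\[
\max U(s,I)\le\min U(s',I)\le\min U(s'',I).
\]
If it differs from $s''$, it gives
\[
\max U(s,I)\le\max U(s',I)\le\min U(s'',I).
\]
If $s'$ does not allow $I$, then it departs from both strategies at an earlier information set $I'$ with $E(I)\subseteq E(I')$. In this case
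\[
\max U(s,I)\le\max U(s,I')\le\min U(s',I')\le\min U(s'',I')\le\min U(s'',I).
\]
Hence $s\preceq s''$.

Finally, suppose that $s'$ obviously dominates $s$. If their payoffs agreed in every contingency, then at a point of departure $U(s,I)$ and $U(s',I)$ would be the same singleton. This contradicts the strict inequality in Definition~\ref{def:nod}. So $\sum_eu(s',e)>\sum_eu(s,e)$. As there are finitely many strategies, repeatedly passing to an obviously dominating strategy ends at an NOD strategy $s^*$. By transitivity, $s\preceq s^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\begin{proof}
Lemma~\ref{lem:limit} holds for the two-market auction. In its proof, place $n$ in the market for $b$, place all other bidders in the sample for $b$, and set every bonus to zero. Since $N-1\ge j$, the appended bid is again the only target.

Fix the lists, and order the bidders for each bundle by their limits, as in Theorem~\ref{thm:sasa}. Take an allocation that attains $R^k_\M(\bm v)$. Let $X^*$ consist of its $m$ bundles with the largest $v^{(k)}_b$, or of all its bundles if there are fewer. By Lemma~\ref{lem:limit},
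\begin{equation}\label{eq:star}
\sum_{b\in X^*}\hat v^{(k)}_b\ge\frac m\nu R^k_\M(\bm v)-m\epsilon.
\end{equation}

Put $a=D^2/(2k)$, $d=\lfloor D/3\rfloor$, and $Z=Q_1\cup K_1$. Since $k\ge5D$, we have $a\le D/10$ and $j\ge0.9D$. Consider four events.
\begin{enumerate}[(E1)]
\item For every small $b\in\M$, the top $k-D$ bidders for $b$ include fewer than $j$ members of $Q_0$ and at least $m$ members of $K_0$.
\item For every $b\in X^*$, the top $k$ bidders for $b$ include at least $j$ members of the sample used to price $b$.
\item Every bonus is at most $D/2$.
\item Either $|Z|<d$, or for every large $b$ in the selected allocation, the top $d$ members of $Z$ for $b$ include at least $r$ members of $K_1$.
\end{enumerate}

\emph{These events imply the revenue bound.} Bonuses can only raise prices. By (E2), the total price of $X^*$ is therefore at least the left side of \eqref{eq:star}, and so is the total price of the selected allocation. It remains to check that all targets are sold.

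There are at most $m$ small targets. By (E1), each has at least $m$ bidders in $K_0$ whose limits reach its price, so Lemma~\ref{lem:clear} applies.

There are fewer than $r$ large targets. By (E3), $j-g_Y\ge0.4D\ge d$. The price of a large target $b$ is thus at most $\pi_b(d,Q_1)\le\pi_b(d,Z)$. This price is positive, so $|Z|\ge d$. By (E4), at least $r$ bidders in $K_1$ have limits that reach it, and Lemma~\ref{lem:clear} applies again.

\emph{These events are likely.} We use two standard bounds for a binomial variable with mean $\mu$ and at most $k$ trials. A deviation of at least $a$ from $\mu$ in a given direction has probability at most $\exp(-2a^2/k)$ (Hoeffding). A value of at most $\mu/2$ has probability at most $\exp(-\mu/8)$ (Chernoff). All estimates below are uniform in the menu, $m$, $N$, the grid, and the lists.

For large $M$ we have $k\le2M$, and hence
\[
\frac{2a^2}k=\frac{D^4}{2k^3}\ge\frac{D^4}{16M^3}\ge\frac M{(\ln M)^4}.
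\]
Each way in which (E1) or (E2) can fail for a given bundle is a deviation of at least $a$:
\begin{itemize}
\item Among $k-D$ given bidders, the number in $Q_0$ has mean $D-2a$, and failure requires at least $j\ge D-a$.
\item Among the same bidders, the number outside $K_0$ has mean at most $3D$, and failure requires more than $k-D-m=4D$.
\item Among $k$ given bidders, the number in a given sample has mean $D$, and failure requires at most $j-1<D-a$.
\end{itemize}
The number of small bundles is at most
\[
\sum_{i\le M/r}\binom Mi\le(\mathrm er)^{M/r}=\exp\big(o(M/(\ln M)^4)\big),
\]
and $|X^*|\le M$. So (E1) or (E2) fails with probability at most $\exp(-(1-o(1))M/(\ln M)^4)$.

A feasible allocation of large bundles has at most $r-1$ members. It can be described by giving each item one of $r$ labels, so there are at most $r^M$ bonuses. Thus (E3) fails with probability at most
\[
r^M\lambda^{-D/2}\le\exp\big((5+o(1))M\ln\ln M-6M\ln\ln M\big).
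\]

For (E4), condition on $Q_0$, $K_0$, and the selected allocation, and suppose that $|Z|\ge d$. For each of the fewer than $r$ selected large bundles, the top $d$ members of $Z$ now form a fixed set. By Lemma~\ref{lem:stable}, the number of them in $K_1$ dominates a binomial variable with mean
\[
\mu=\frac d{1+\lambda}\ge\frac{\sqrt M}{\ln M}\ge2r,
\]
where both inequalities hold for large $M$. Hence (E4) fails with probability at most $r\exp(-\sqrt M/(8\ln M))$.

For large $M$, these three bounds sum to less than $\exp(-M^{1/3})$.
\end{proof}

\end{document}
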